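\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^{n-1}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}

\title[Strong Brascamp--Lieb inequalities and subspaces of $L^q$]
{On sharp strong Brascamp--Lieb inequalities and $p$-Brunn--Minkowski inequalities for subspaces of $L^q$}
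\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the best constant in the Brascamp--Lieb inequality for even functions and an even homogeneous potential in terms of the even spectral gap of its level set. This turns a two-sided estimate of Kolesnikov, Livshyts and Rotem into an equivalence for the whole range of constants. We then prove that the constant is at most $\frac12$ for the $q$-th power of the norm of any $n$-dimensional subspace of $L^q$, $1<q\le 2$. The unit ball therefore satisfies the local $p$-Brunn--Minkowski inequality with $p=4-2q-n$, which is optimal in this class; for polars of zonoids we get $p=2-n$. For $q>2$ we prove a dimension-free bound which is asymptotically optimal as $q\to\infty$.
\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a $C^2$ function with positive definite Hessian on an open convex subset of $\R^n$, and let $\mu$ be a probability measure on this set with density proportional to $e^{-V}$. A classical theorem of Brascamp and Lieb \cite{BL} asserts that
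\begin{equation}\label{BL}
\Var_\mu f\le \int \Gamma_V(f)\,d\mu,\qquad
\Gamma_V(f):=\langle (D^2V)^{-1}\nabla f,\nabla f\rangle ,
\end{equation}
for all locally Lipschitz $f\in L^2(\mu)$. For an even potential on $\R^n$ the extremal functions $\partial_iV$ are odd, so one may hope for a constant smaller than $1$ on even functions. Such an estimate is called a \emph{strong} Brascamp--Lieb inequality \cite{CKLR,KLR}. The model case is the Gaussian measure, where the constant is $\frac12$.

The geometric counterpart of this question belongs to the $p$-Brunn--Minkowski theory. Throughout the paper $n\ge2$, $K\subset\R^n$ is an origin-symmetric convex body, and $\phi=\|\cdot\|_K$ is its Minkowski functional. At a point $\varphi\in\Sp$ we regard $D^2\phi$ as an operator on $\varphi^\perp$. We call $K$ \emph{admissible} if this operator, understood in the sense of Alexandrov, is positive definite for almost all $\varphi$. The body is of class $C^2_+$ if $\phi\in C^2(\Sp)$ and $D^2\phi$ is positive definite everywhere on the sphere. Set
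$$
\nu=\frac{\phi^{-n}d\varphi}{\int_{\Sp}\phi^{-n}d\varphi},\qquad
\Gamma_K(g)=\langle\phi\,(D^2\phi)^{-1}\nabla_{\Sp}g,\nabla_{\Sp}g\rangle .
$$

\begin{definition}
For admissible $K$, let $\lambda(K)$ be the infimum of $\int\Gamma_K(g)\,d\nu/\Var_\nu g$ over all non-constant even Lipschitz functions $g$ on $\Sp$. The local $p$-Brunn--Minkowski inequality for $K$ is the statement $\lambda(K)\ge n-p$.
\end{definition}

For $K$ of class $C^2_+$, the number $\lambda(K)$ is the first non-zero even eigenvalue of the Hilbert operator of $K$, and $\lambda(K)\ge n-p$ is the infinitesimal form of the symmetric $p$-Brunn--Minkowski inequality. This is due to Kolesnikov and Milman \cite{KM}; see \cite[Section 3]{KLR} for the passage from the support function to $\phi$. The classical Brunn--Minkowski inequality gives $\lambda(K)\ge n-1$, and the log-Brunn--Minkowski conjecture of B\"or\"oczky--Lutwak--Yang--Zhang \cite{BLYZ} corresponds to $\lambda(K)\ge n$.

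We briefly recall what is known. The bound $\lambda(K)\ge n$ was proved in the plane \cite{BLYZ}, for zonoids (van Handel \cite{vH}), under curvature pinching (Milman \cite{Mil2}, Ivaki--Milman \cite{IM}), for $l^q_n$-balls (Kolesnikov--Livshyts--Rotem \cite{KLR}), for bodies of revolution (Iffland \cite{Iff}) and for unconditional bodies (Hu--Ivaki \cite{HI}). A recent preprint of OpenAI \cite{OAI} proves the conjecture in full. In the other direction, Milman \cite{Mil1} showed that $\lambda(K)\le 2n$, with equality only for ellipsoids. It thus remains to locate $\lambda(K)$ in $[n,2n]$, that is, to decide which negative values of $p$ a given body admits. To our knowledge, bounds $\lambda(K)\ge(1+c)n$ with $c>0$ independent of $n$ were available only under pinching assumptions and for special unconditional bodies, notably the $l^q_n$-balls \cite{CKLR,KLR}.

The two questions were connected in \cite{KLR}. For $\alpha>1$ let
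$$
\Phi=\frac1\alpha\phi^\alpha,\qquad \mu=\frac{e^{-\Phi}dx}{\int e^{-\Phi}dx},
$$
and let $C_\alpha(K)$ be the best constant $C$ in the inequality
\begin{equation}\label{SBL}
\Var_\mu f\le C\int\Gamma_\Phi(f)\,d\mu
\end{equation}
for even $f\in L^2(\mu)$ which are locally Lipschitz on $\R^n\setminus\{0\}$. The choice $f=\Phi$ shows that $C_\alpha(K)\ge1-\frac1\alpha$. The main result of that paper, \cite[Theorem 1.4]{KLR}, consists of the two estimates
\begin{equation}\label{KLRbounds}
\lambda(K)\ge\frac{(n-\alpha)C_\alpha(K)+\alpha-1}{C_\alpha(K)^2},
\qquad
C_\alpha(K)\le\max\Bigl(1-\frac1\alpha,\frac n{\lambda(K)}\Bigr).
\end{equation}
They are converse to each other only at the endpoint $C_\alpha(K)=1-\frac1\alpha$. In particular, the second one yields no improvement of \eqref{BL} from the log-Brunn--Minkowski inequality. Our first result is the exact relation.

\begin{theorem}\label{main}
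Let $K$ be admissible, $\alpha>1$ and $1-\frac1\alpha\le C\le1$. The following are equivalent:
\begin{itemize}
\item[(i)] $C_\alpha(K)\le C$;
\item[(ii)] \eqref{SBL} holds for all even compactly supported Lipschitz functions;
\item[(iii)] $\lambda(K)\ge\bigl((n-\alpha)C+\alpha-1\bigr)/C^2$.
\end{itemize}
In particular, for $K$ of class $C^2_+$,
\begin{equation}\label{exact}
C_\alpha(K)=\max\Bigl(1-\frac1\alpha,\
\frac{n-\alpha+\sqrt{(n-\alpha)^2+4(\alpha-1)\lambda(K)}}{2\lambda(K)}\Bigr).
\end{equation}
\end{theorem}

Formula \eqref{exact} is strictly better than the second bound in \eqref{KLRbounds} whenever that bound exceeds $1-\frac1\alpha$. Together with \cite{OAI}, it gives the optimal strong Brascamp--Lieb inequality in the class of all homogeneous potentials.

\begin{corollary}\label{universal}
For every $K$ of class $C^2_+$ and every $\alpha>1$,
$$
C_\alpha(K)\le 1-\frac{2}{n+\alpha+\sqrt{(n+\alpha)^2-4n}} .
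$$
The constant is best possible for all $n$ and $\alpha$. For each fixed $\alpha$, this inequality is equivalent to the local log-Brunn--Minkowski inequality for $K$.
\end{corollary}

The gain here is of order $\frac1{n+\alpha}$. Our second result gives a dimension-free gain for a large class of bodies which need not have any symmetry other than $K=-K$. Recall that $K$ is the unit ball of a subspace of $L^q$ if and only if
\begin{equation}\label{Levy}
\phi^q(x)=\int_{\Sp}|\langle x,\theta\rangle|^q\,d\sigma(\theta)
\end{equation}
for a finite non-negative measure $\sigma$ whose support spans $\R^n$. All central sections of $l^q_N$-balls are of this form, and for $q=1$ one obtains exactly the polars of zonoids. Put
$$
m(q)=\begin{cases}
2,&1\le q\le2,\\
2q,&2<q\le2+\sqrt2,\\
q+1+\frac1{q-3},&q>2+\sqrt2 .
\end{cases}
$$

\begin{theorem}\label{Lq}
Let $K$ be the unit ball of an $n$-dimensional subspace of $L^q$, $1<q<\infty$, and let $m=m(q)$. Then $K$ is admissible,
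$$
C_q(K)\le1-\frac1m ,
$$
and $K$ satisfies the local $p$-Brunn--Minkowski inequality with
\begin{equation}\label{pvalue}
p=-\frac n{m-1}+\frac{m(m-q)}{(m-1)^2}.
\end{equation}
In particular, for $1<q\le2$,
$$
C_q(K)\le\frac12,\qquad \lambda(K)\ge2n+2q-4,
$$
and both bounds are attained by the $l^q_n$-ball.
\end{theorem}

\begin{corollary}\label{zonoid}
If $K$ is of class $C^2_+$ and its polar is a zonoid, then $\lambda(K)\ge2n-2$. Equivalently, $K$ satisfies the local $p$-Brunn--Minkowski inequality with $p=2-n$.
\end{corollary}

Thus, in every dimension, polars of zonoids are within an additive constant $2$ of Milman's upper bound.

\begin{remark}
For $q>2$ we do not claim that Theorem \ref{Lq} is optimal. The $l^q_n$-ball satisfies it with $m=q$ \cite[Example 4.2]{KLR}, and no body does better. Our value exceeds this by $1+\frac1{q-3}$ for large $q$; for instance,
$$
1-\frac1q\le C_q(K)\le1-\frac1{q+2}\qquad(q\ge4).
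$$
We expect that $m=q$ works for all subspaces of $L^q$, $q>2$, but we have not been able to prove it.
\end{remark}

The treatment of $l^q_n$-balls in \cite{CKLR,KLR} relies on coordinate reflections, which are not available here. We use instead that the potential is a sum of functions of one linear form (ridge functions). Most of the argument does not need homogeneity.

\begin{theorem}\label{ridge}
Let $V(x)=\sum_{i=1}^Nv_i(\langle x,p_i\rangle)$, where the non-zero vectors $p_i$ span $\R^n$ and the $v_i$ are smooth even functions with $v_i''>0$. Let $f$ be an even compactly supported Lipschitz function.
\begin{enumerate}
\item Assume that every $v_i''$ is non-increasing on $[0,\infty)$. Let $U$ be smooth, even and convex, and let $\mu$ be the probability measure proportional to $e^{-V-U}dx$. Then
$$
\Var_\mu f\le\int\langle(2D^2V+D^2U)^{-1}\nabla f,\nabla f\rangle\,d\mu .
$$
\item Assume that $sv_i''(s)\le(q-1)v_i'(s)$ for some $q\ge2$, all $i$ and all $s>0$. Let $\mu$ be the probability measure proportional to $e^{-V}dx$. Then
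$$
\Var_\mu f\le\Bigl(1-\frac1{2q}\Bigr)\int\Gamma_V(f)\,d\mu .
$$
\end{enumerate}
\end{theorem}

For quadratic $V$, part (1) is the inequality behind the Gaussian B-theorem of Cordero-Erausquin--Fradelizi--Maurey \cite{CFM}; see \cite[Proposition 3.1]{CLR} for this form, and \cite{CLR} for its earlier appearance in the work of Brascamp and Lieb. Other extensions are known for rotation invariant measures \cite{CR}, under pinching \cite{AKU}, and with an averaged Hessian \cite{CLR}. Kolesnikov \cite{Kol} derived from the log-Brunn--Minkowski inequality a version of \eqref{BL} for even functions with the matrix $D^2V+\nabla V\otimes\nabla V/\langle x,\nabla V\rangle$. That correction has rank one, whereas ours is a multiple of the full Hessian.

Our proofs follow the scheme of \cite{CFM}: apply a Bochner formula to an even function, and then a Poincar\'e inequality to its odd derivatives. The new observation is that, in the metric $D^2V$, the second order term of the Bochner formula splits into scalar Brascamp--Lieb energies with weights $v_i''(\langle x,p_i\rangle)$. Each of them can be estimated by applying \eqref{BL} on slabs, on hyperplanes, or on half-spaces.

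Theorem \ref{main}, Theorem \ref{ridge}(1), the case $q\le2$ of Theorem \ref{Lq} and Corollary \ref{zonoid} do not depend on \cite{OAI}. The remaining statements use the results of \cite{OAI} recorded below as Theorems \ref{logBM} and \ref{moment}.

\section{Strong Brascamp--Lieb: the exact constant}

We parametrize $\R^n\setminus\{0\}$ by $t=\phi(x)$ and $\varphi=x/|x|$. This change of variables is locally bi-Lipschitz, and it turns $\mu$ into a product:
$$
\mu=\gamma\otimes\nu,\qquad \gamma=\varrho(t)\,dt,\qquad
\varrho(t)=c\,t^{n-1}e^{-t^\alpha/\alpha}.
$$
Since $D^2\Phi=(\alpha-1)\phi^{\alpha-2}\nabla\phi\otimes\nabla\phi+\phi^{\alpha-1}D^2\phi$ and $D^2\phi(x)x=0$, the metric $D^2\Phi$ becomes $(\alpha-1)t^{\alpha-2}dt^2+t^\alpha\,\frac{D^2\phi(\varphi)}{\phi(\varphi)}$. Hence, almost everywhere,
\begin{equation}\label{polar}
\Gamma_\Phi(f)=\frac{t^{2-\alpha}}{\alpha-1}(\partial_tf)^2+t^{-\alpha}\,\Gamma_K\bigl(f(t,\cdot)\bigr);
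\end{equation}
compare the proof of \cite[Theorem 2.2]{KLR}.

Fix $C\in[1-\frac1\alpha,1]$ and set
$$
k=\frac{\alpha-1}C,\qquad
\lambda=\frac{k+n-\alpha}C=\frac{(n-\alpha)C+\alpha-1}{C^2}.
$$
Note that $\lambda\ge n-1$ and $n+2k-\alpha>0$. We need an inequality of Hardy type.

\begin{lemma}\label{hardy}
Every locally Lipschitz function $b$ on $(0,\infty)$ satisfies
$$
\frac1C\int b^2d\gamma\le\int\Bigl(\frac{t^{2-\alpha}}{\alpha-1}(b')^2+\lambda t^{-\alpha}b^2\Bigr)d\gamma .
$$
For $b=t^k$ both sides are finite and equal.
\end{lemma}

\begin{proof}
Since $(t^{1-\alpha}\varrho)'=((n-\alpha)t^{-\alpha}-1)\varrho$, one has
$$
\Bigl(\frac{t^{2-\alpha}}{\alpha-1}(b')^2+\lambda t^{-\alpha}b^2-\frac{b^2}C\Bigr)\varrho
=\frac{t^{2-\alpha}}{\alpha-1}\Bigl(b'-\frac{kb}t\Bigr)^2\varrho
+\frac1C\bigl(t^{1-\alpha}b^2\varrho\bigr)' .
$$
We may assume that $t^{-\alpha}b^2\varrho$ is integrable. Then $t^{1-\alpha}b^2\varrho\to0$ along some sequence $t_j\to0$. Integrate the identity over $[t_j,R]$, discard the square and the non-negative boundary term at $R$, and let $j,R\to\infty$. For $b=t^k$ the square vanishes, and the boundary terms tend to zero because $n+2k-\alpha>0$.
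\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The implication (i)$\Rightarrow$(ii) is trivial.

(ii)$\Rightarrow$(iii). We use the test functions of \cite{KLR}. Let $g$ be even and Lipschitz, with $\int g\,d\nu=0$, $\int g^2d\nu=1$ and $\lambda_g:=\int\Gamma_K(g)\,d\nu<\infty$. Apply \eqref{SBL} to $\chi(t)t^kg(\varphi)$, where $0\le\chi\le1$ has compact support in $(0,\infty)$ and $|t\chi'|\le2$, and let $\chi$ be equal to $1$ on larger and larger intervals. By \eqref{polar} and dominated convergence, the inequality of Lemma \ref{hardy} holds for $b=t^k$ with $\lambda_g$ in place of $\lambda$. With $\lambda$ it is an equality, so $\lambda_g\ge\lambda$.

(iii)$\Rightarrow$(i). Write an even function $f$ as $f=a(t)+b(t,\varphi)$, where $a(t)=\int f(t,\cdot)\,d\nu$. Then
$$
\Var_\mu f=\Var_\gamma a+\int b^2d\mu,\qquad
\int\Gamma_\Phi(f)\,d\mu=\int\Gamma_\Phi(a)\,d\mu+\int\Gamma_\Phi(b)\,d\mu ,
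$$
because $b(t,\cdot)$ and $\partial_tb(t,\cdot)$ have zero $\nu$-mean. In the variable $r=\log t$ the measure $\gamma$ has the convex potential $e^{\alpha r}/\alpha-nr$, and \eqref{BL} gives
$$
\Var_\gamma a\le\frac1\alpha\int t^{2-\alpha}(a')^2d\gamma
=\Bigl(1-\frac1\alpha\Bigr)\int\Gamma_\Phi(a)\,d\mu\le C\int\Gamma_\Phi(a)\,d\mu .
$$
Next we apply (iii) to the even function $b(t,\cdot)$ for each $t$, and then Lemma \ref{hardy} for each $\varphi$:
$$
\int\Gamma_\Phi(b)\,d\mu\ge\int\Bigl(\frac{t^{2-\alpha}}{\alpha-1}(\partial_tb)^2+\lambda t^{-\alpha}b^2\Bigr)d\mu\ge\frac1C\int b^2d\mu .
$$
Adding the two estimates proves (i).

Finally, as $C$ increases from $1-\frac1\alpha$ to $1$, the threshold in (iii) decreases from $\frac{n\alpha}{\alpha-1}$ to $n-1$. For $K$ of class $C^2_+$ we know that $\lambda(K)\ge n-1$ and $C_\alpha(K)\ge1-\frac1\alpha$. Solving $\lambda(K)C^2=(n-\alpha)C+\alpha-1$ for $C$ gives \eqref{exact}.
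\end{proof}

\section{Estimating eigenvalues for sums of ridge functions}

\subsection{The Bochner formula}

In this section
$$
V(x)=\sum_{i}v_i(s_i),\qquad s_i=\langle x,p_i\rangle,\qquad
G=D^2V=\sum_iv_i''(s_i)\,p_i\otimes p_i ,
$$
where the sum is finite, the $v_i$ are smooth, even and convex, and $G\ge cI$ for some $c>0$. The probability measure $\mu$ is proportional to $e^{-V-U}dx$, with $U$ smooth, even and convex. In the proof of Theorem \ref{ridge} we may assume that $\inf v_i''>0$ for all $i$. Indeed, both hypotheses are preserved when $v_i$ is replaced by $v_i+\eps s^2/2$, and the conclusions pass to the limit $\eps\to0$.

For a vector field $W$ we write $\delta W=\langle\nabla(V+U),W\rangle-\operatorname{div}W$, so that $\delta$ is the adjoint of $\nabla$ in $L^2(\mu)$. One has $\partial_j\delta W=\delta(\partial_jW)+(D^2(V+U)W)_j$. Multiplying by $W_j$, summing and integrating by parts, we get the standard identity
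\begin{equation}\label{divergence}
\int(\delta W)^2d\mu=\int\langle D^2(V+U)W,W\rangle\,d\mu+\int\Tr\bigl[(DW)^2\bigr]d\mu
\end{equation}
for smooth compactly supported $W$.

Given an even $g\in C_c^\infty(\R^n)$, we use the following notation until the end of the section:
\begin{gather*}
W=G^{-1}\nabla g,\qquad u=\delta W,\qquad w_i=\langle W,p_i\rangle,\\
\cE=\int\langle GW,W\rangle\,d\mu=\sum_i\int v_i''(s_i)\,w_i^2\,d\mu,\qquad
\cD=\sum_i\int v_i''(s_i)\,\Gamma_V(w_i)\,d\mu .
\end{gather*}
The functions $w_i$ are odd. For $U=0$, the next lemma is the Hessian Bochner formula \cite[Corollary 4.9]{KLR}, with its second order term rewritten in terms of the $w_i$.

\begin{lemma}\label{bochner}
One has $\int u^2d\mu=\cE+\cD+\int\langle D^2U\,W,W\rangle\,d\mu$.
\end{lemma}

\begin{proof}
Differentiating $GW=\nabla g$, we see that $G\,DW=D^2g-\sum_lW_l\,\partial_lG$ is symmetric. Hence $DW=G^{-1}(DW)^TG$ and
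$$
\Tr\bigl[(DW)^2\bigr]=\Tr\bigl[DW\,G^{-1}(DW)^TG\bigr]
=\sum_iv_i''(s_i)\langle G^{-1}(DW)^Tp_i,(DW)^Tp_i\rangle .
$$
Since $(DW)^Tp_i=\nabla w_i$, the claim follows from \eqref{divergence}.
\end{proof}

The passage to variance inequalities is the usual duality argument.

\begin{lemma}\label{duality}
Let $H$ be a continuous field of positive definite matrices such that $\int u^2d\mu\ge\int\langle HW,W\rangle\,d\mu$ for all even $g\in C_c^\infty(\R^n)$. Then
$\Var_\mu f\le\int\langle H^{-1}\nabla f,\nabla f\rangle\,d\mu$
for all even compactly supported Lipschitz $f$.
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality,
$$
\Bigl(\int fu\,d\mu\Bigr)^2=\Bigl(\int\langle\nabla f,W\rangle\,d\mu\Bigr)^2
\le\int\langle H^{-1}\nabla f,\nabla f\rangle\,d\mu\cdot\int u^2d\mu .
$$
It remains to check that the functions $u$ are dense among the even mean zero functions in $L^2(\mu)$. Let an even $h\in L^2(\mu)$ be orthogonal to all of them. By parity it is also orthogonal to $\delta(G^{-1}\nabla g)$ for odd $g$. By elliptic regularity, $h$ is a smooth solution of $\delta(G^{-1}\nabla h)=0$. Testing with $\chi^2h$, $\chi\in C_c^\infty$, gives
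$$
\int\chi^2\Gamma_V(h)\,d\mu\le4\int h^2\Gamma_V(\chi)\,d\mu\le\frac4c\int h^2|\nabla\chi|^2d\mu .
$$
Letting $\chi\to1$ with $\sup|\nabla\chi|\to0$, we conclude that $h$ is constant.
\end{proof}

\subsection{Estimates via slabs}

\begin{proof}[Proof of Theorem \ref{ridge}(1)]
For $\ell>0$, the set $\Omega_{i,\ell}=\{x:v_i''(s_i)>\ell\}$ is empty, a symmetric open slab, or $\R^n$. The odd function $w_i$ has zero integral over it. Inequality \eqref{BL} for the restriction of $\mu$ to this set, together with $D^2(V+U)\ge G$, gives
$$
\int_{\Omega_{i,\ell}}w_i^2\,d\mu\le\int_{\Omega_{i,\ell}}\Gamma_V(w_i)\,d\mu .
$$
Integrating in $\ell$ and summing in $i$, we obtain $\cE\le\cD$. By Lemma \ref{bochner}, the assumption of Lemma \ref{duality} holds with $H=2G+D^2U$.
\end{proof}

\subsection{Estimates via hyperplanes}

From now on $U=0$, so that $\int u^2d\mu=\cE+\cD$. If $v_i''$ is not a mixture of indicators of symmetric intervals, we apply \eqref{BL} on the hyperplanes $\{s_i=s\}$. The averages of $w_i$ over them need not vanish, and they are controlled by the log-Brunn--Minkowski inequality.

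\begin{theorem}[{OpenAI \cite[Theorem 1.1]{OAI}}]\label{logBM}
For origin-symmetric convex bodies $K,L\subset\R^n$ with support functions $h_K,h_L$ and for $0\le t\le1$,
$$
\bigl|\{x:\langle x,\theta\rangle\le h_K(\theta)^{1-t}h_L(\theta)^t\ \text{ for all }\theta\in\Sp\}\bigr|\ge|K|^{1-t}|L|^t .
$$
\end{theorem}

In particular, $J(r)=|\{x:|s_i|\le e^{r_i},\ 1\le i\le N\}|$ is a log-concave function on $\R^N$. We transfer this to $\mu$ by slicing into level sets, in the spirit of Saroglou \cite{Sar}. The result is a termwise analogue of the inequality in \cite{Kol}; for powers, compare \cite[Section 2]{OAI}.

\begin{lemma}\label{ridgevar}
Assume that $\inf v_i''>0$ for all $i$, and set $a_i(s)=v_i''(s)+v_i'(s)/s$. If $F_i$ are smooth even functions on $\R$ with compactly supported derivatives, then
$$
\Var_\mu\Bigl(\sum_iF_i(s_i)\Bigr)\le\sum_i\int\frac{F_i'(s_i)^2}{a_i(s_i)}\,d\mu .
$$
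\end{lemma}

\begin{proof}
The functions $Q_i=(F_i')^2/a_i$ are smooth, even and compactly supported. Fix $\kappa>0$ and define
$$
\omega_i(t,r)=v_i(s)+tF_i(s)+\frac{t^2}2\bigl(Q_i(s)+\kappa\bigr),\qquad s=e^r .
$$
Uniformly in $r$, as $t\to0$,
\begin{gather*}
\partial_r\omega_i=s^2\Bigl(\frac{v_i'(s)}s+O(t)\Bigr),\qquad
\partial_r^2\omega_i=s^2\bigl(a_i+O(t)\bigr),\\
\partial_r\partial_t\omega_i=s\bigl(F_i'+O(t)\bigr),\qquad
\partial_t^2\omega_i=Q_i+\kappa .
\end{gather*}
Thus $\det D^2\omega_i=s^2(\kappa a_i+O(t))$. Since $a_i$ and $v_i'(s)/s$ are bounded away from zero, $\omega_i$ is jointly convex and increasing in $r$ on a strip $|t|<t_0$. Therefore
$r_i(t,y)=\sup\{r:\omega_i(t,r)\le y\}\in[-\infty,\infty)$
is concave in $(t,y)$. Writing $e^{-\omega}=\int_\omega^\infty e^{-y}dy$, we get
$$
Z(t):=\int_{\R^n}e^{-\sum_i\omega_i(t,\log|s_i|)}dx
=\int_{\R^N}J\bigl(r_1(t,y_1),\dots,r_N(t,y_N)\bigr)e^{-\sum_iy_i}dy ,
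$$
where $J=0$ if some argument is $-\infty$. As $J$ is log-concave and non-decreasing in each variable, the last integrand is log-concave in $(t,y)$. By Pr\'ekopa's theorem $Z$ is log-concave, so
$$
0\ge(\log Z)''(0)=\Var_\mu\Bigl(\sum_iF_i(s_i)\Bigr)-\sum_i\int Q_i(s_i)\,d\mu-N\kappa .
$$
Now let $\kappa\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ridge}(2)]
Let $\bar w_i(s)$ be the conditional expectation of $w_i$ given $s_i=s$. It is a smooth odd function with compact support. Put
$$
\bar\cE=\sum_i\int v_i''(s_i)\,\bar w_i(s_i)^2\,d\mu .
$$
Since $\Gamma_V(w)=\sup_\xi\bigl(2\langle\xi,\nabla w\rangle-\langle G\xi,\xi\rangle\bigr)$, this quantity can only decrease when $V$ and $w$ are restricted to a hyperplane. By \eqref{BL} on $\{s_i=s\}$, the conditional variance of $w_i$ is therefore at most the conditional expectation of $\Gamma_V(w_i)$. Multiplying by $v_i''(s)$, integrating and summing, we get $\cE-\bar\cE\le\cD$, that is,
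\begin{equation}\label{hyper}
2\cE\le\int u^2d\mu+\bar\cE .
\end{equation}

Next choose $F_i$ with $F_i'=a_i\bar w_i$, and let $F=\sum_iF_i(s_i)$ and $S=\sum_i\int(a_i\bar w_i^2)(s_i)\,d\mu$. Then $\int uF\,d\mu=\sum_i\int F_i'(s_i)w_i\,d\mu=S$, while $\Var_\mu F\le S$ by Lemma \ref{ridgevar}. Since $u$ has mean zero, the Cauchy--Schwarz inequality gives $S\le\int u^2d\mu$. By assumption $a_i\ge\frac q{q-1}v_i''$, so $\bar\cE\le(1-\frac1q)\int u^2d\mu$. Substituting this into \eqref{hyper}, we obtain $\cE\le(1-\frac1{2q})\int u^2d\mu$, and Lemma \ref{duality} completes the proof.
\end{proof}

\subsection{Estimates via half-spaces and the moment map}

For large $q$ the previous argument loses a factor $2$. To recover it we use, instead of Theorem \ref{logBM}, the tensor estimate from its proof. The setting is that of moment measures \cite{CK}.

\begin{theorem}[{OpenAI \cite[Sections 3--5]{OAI}}]\label{moment}
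Let $V$ be smooth and even, $D^2V\ge\eps I$ with $\eps>0$, and let $\mu$ be the probability measure proportional to $e^{-V}dx$. There is a smooth even function $\psi$ such that $z\mapsto x=\nabla\psi(z)$ is a diffeomorphism of $\R^n$ which pushes $e^{-\psi}dz$ forward to $\mu$, and $\tau=D^2\psi$ satisfies $0<\tau\le\frac4\eps I$. Regard $\tau$ as a function of $x$ and put $A\xi=\delta(\tau\nabla\xi)$. Then the functions $A(A-1)\xi$, with $\xi\in C_c^\infty(\R^n)$ even, are dense among the even mean zero functions in $L^2(\mu)$.
\end{theorem}

We identify functions of $x$ and of $z$. In this subsection $\nabla$ and $D$ refer to $x$, while $\partial_k=\partial/\partial z_k$. Repeated coordinate indices are summed, $\tau^{kl}$ are the entries of $\tau^{-1}$, and $X:X'=\Tr(X^TX')$. The adjoint of $\partial_k$ is $\partial_k^*=x_k-\partial_k$. One has
$$
\partial_j\partial_k^*=\partial_k^*\partial_j+\tau_{jk},\qquad \delta(\tau X)=\partial_k^*X_k
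$$
for every vector field $X$. In particular $\delta(\tau p)=\langle x,p\rangle$ for a constant vector $p$, which says that $\tau$ is a Stein kernel (Fathi \cite{Fathi}).

For $\xi\in C_c^\infty(\R^n)$ set
$$
h=D^2\xi,\qquad T=\tau h,\qquad B=\tau h\tau,\qquad Y_a=\partial_k^*T_{ak},\qquad\tilde u=\delta Y .
$$
Then $Y_a$ is $\delta$ applied to the $a$-th row of $B$, so for every smooth $F$
\begin{equation}\label{pairing}
\int\tilde uF\,d\mu=\int\langle Y,\nabla F\rangle\,d\mu=\int B:D^2F\,d\mu .
\end{equation}
Moreover, $\partial_aA\xi=\partial_a\partial_k^*\xi_{x_k}=Y_a+\partial_a\xi$. Hence $Y_a=\partial_a(A-1)\xi$ and $\tilde u=A(A-1)\xi$. These identities and the next lemma come from \cite[Sections 4 and 6]{OAI}; we include a proof of the form that we need.

\begin{lemma}\label{tensor}
One has $\int\tilde u^2d\mu\ge\int\langle GY,Y\rangle\,d\mu+\int\Tr(GB\tau^{-1}B)\,d\mu$.
\end{lemma}

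\begin{proof}
By \eqref{divergence}, we have to compare the integrals of $\Tr[(DY)^2]$ and $\Tr(GB\tau^{-1}B)$. The matrix $E=(\partial_jY_a)$ is symmetric and $DY=E\tau^{-1}$. Therefore
$$
\Tr[(DY)^2]=\|\tau^{-1/2}E\tau^{-1/2}\|_{HS}^2\ge2\,E:h-B:h .
$$
Since $E_{aj}=B_{aj}+\partial_k^*\partial_jT_{ak}$, it follows that
\begin{equation}\label{first}
\int\Tr[(DY)^2]\,d\mu\ge\int\bigl(B:h+2\,\partial_jT_{ak}\,\partial_kh_{aj}\bigr)d\mu .
\end{equation}
Differentiate the equation $\log\det\tau=V(\nabla\psi)-\psi+\mathrm{const}$ twice in $z$ and use that $A=V_{x_k}\partial_k-\tau^{kl}\partial_k\partial_l$. This gives
$$
\tau G\tau=\tau-\Sigma-A\tau,\qquad\Sigma_{aj}=\Tr(\tau^{-1}\partial_a\tau\,\tau^{-1}\partial_j\tau).
$$
Contracting with $h\tau h$ and integrating by parts, we find
\begin{equation}\label{second}
\int\Tr(GB\tau^{-1}B)\,d\mu=\int\bigl(B:h-\Sigma:h\tau h-\tau^{kl}\,\partial_k\tau:\partial_l(h\tau h)\bigr)d\mu .
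\end{equation}
The difference of the integrands on the right of \eqref{first} and \eqref{second} is invariant under linear changes of $z$, accompanied by the dual changes of $x$. So we may compute it at a point where $\tau=I$ and $h=\operatorname{diag}(t_1,\dots,t_n)$. Let $\xi_{ajk}$ be the third derivatives of $\xi$ in $x$ and $\psi_{ajk}$ those of $\psi$ in $z$. At this point $\partial_kh_{aj}=\xi_{ajk}$ and $\partial_jT_{ak}=\xi_{ajk}+t_k\psi_{ajk}$, and the difference equals
$$
\sum_{a,j,k}\Bigl(2\xi_{ajk}^2+2(t_k+t_a)\xi_{ajk}\psi_{ajk}+(t_a^2+t_at_j)\psi_{ajk}^2\Bigr).
$$
After symmetrization in $a,j,k$ this becomes
$$
\sum_{a,j,k}\Bigl(2\Bigl(\xi_{ajk}+\frac{t_a+t_j+t_k}3\,\psi_{ajk}\Bigr)^2
+\frac{(t_a-t_j)^2+(t_j-t_k)^2+(t_k-t_a)^2}{18}\,\psi_{ajk}^2\Bigr),
$$
which is non-negative.
\end{proof}

We now combine this estimate, written in the metric $\tau^{-1}$, with Lemma \ref{bochner}, written in the metric $G$.

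\begin{proposition}\label{halfspace}
Let $q>3$, $\eps,\eta>0$, and let $v$ be the smooth even function with $v(0)=0$ and
$$
v''(s)=(q-1)|s|^{q-2}e^{-\eta/s^2}.
$$
Let $V=\frac\eps2|x|^2+\sum_{i=1}^Nv(s_i)$ with $p_i\ne0$, and set
$$
\Xi(s)=\int_0^s\frac{v'''(r)^2}{v''(r)}\,dr,\qquad
M=\max_{1\le i\le N}\frac{\int s_i\,\Xi(s_i)\,d\mu}{\int v''(s_i)\,d\mu}.
$$
Then $\Var_\mu f\le\bigl(1-\frac1{M+2}\bigr)\int\Gamma_V(f)\,d\mu$ for all even compactly supported Lipschitz $f$. Moreover, $M+2\to q+1+\frac1{q-3}$ as $\eta\to0$ with $\eps$ and the $p_i$ fixed.
\end{proposition}

\begin{proof}
We regard $\frac\eps2|x|^2$ as $n$ further ridge functions, which contribute to $\cE$ and $\cD$. Below, the index $i$ runs over $1,\dots,N$ only. Define
$$
c_i=\frac{\int v''(s_i)\sgn(s_i)\,w_i\,d\mu}{\int v''(s_i)\,d\mu},\qquad
\cP=\sum_ic_i^2\int v''(s_i)\,d\mu .
$$

\emph{Step 1: $\cE-\cP\le\cD$.} The function $v''$ is log-concave on $(0,\infty)$. Hence, on each of the half-spaces $\{\pm s_i>0\}$, the measure $v''(s_i)\mu$ has a potential with Hessian at least $G$. By symmetry, the averages of $w_i$ over these half-spaces are $\pm c_i$. Thus \eqref{BL} gives
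$$
\int v''(s_i)\,w_i^2\,d\mu-c_i^2\int v''(s_i)\,d\mu\le\int v''(s_i)\,\Gamma_V(w_i)\,d\mu .
$$
For the quadratic terms, $\eps\int W_j^2d\mu\le\eps\int\Gamma_V(W_j)\,d\mu$ by \eqref{BL}, because $W_j$ is odd. The claim follows by summation.

\emph{Step 2: $\cP\le M\cD$.} The function $F=\frac1M\sum_ic_i\,v'(|s_i|)$ is smooth and has polynomial growth, and $D^2F=\frac1M\sum_ic_i\,v'''(|s_i|)\,p_i\otimes p_i$. Take an even $\xi\in C_c^\infty(\R^n)$. Pointwise,
$$
\Tr(GB\tau^{-1}B)\ge\sum_iv''(s_i)\frac{\langle Bp_i,p_i\rangle^2}{\langle\tau p_i,p_i\rangle}
\ge2\,B:D^2F-\sum_i\frac{c_i^2}{M^2}\,\Xi'(s_i)\langle\tau p_i,p_i\rangle .
$$
From $\delta(\tau p_i)=s_i$ we get
$$
\int\Xi'(s_i)\langle\tau p_i,p_i\rangle\,d\mu=\int s_i\,\Xi(s_i)\,d\mu\le M\int v''(s_i)\,d\mu .
$$
The integration by parts is legitimate, since $\tau$ is bounded, $\Xi$ and $\Xi'$ are smooth of polynomial growth, and $\mu$ has Gaussian tails. We also have $\langle GY,Y\rangle\ge2\langle Y,\nabla g\rangle-\langle GW,W\rangle$. By Lemma \ref{tensor} and \eqref{pairing},
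$$
\int\tilde u^2d\mu\ge2\int\tilde u\,(g+F)\,d\mu-\cE-\frac\cP M .
$$
By Theorem \ref{moment} we may let $\tilde u\to u$ in $L^2(\mu)$. Since $\int u^2d\mu=\cE+\cD$, $\int ug\,d\mu=\cE$ and $\int uF\,d\mu=\int\langle W,\nabla F\rangle\,d\mu=\cP/M$, we obtain $\cD\ge\cP/M$.

The two steps give $\cE\le(M+1)\cD$, that is, $\int u^2d\mu\ge\frac{M+2}{M+1}\cE$. The variance inequality follows from Lemma \ref{duality}.

Finally, with $y=\eta/s^2$,
$$
\Xi'(s)=(q-1)|s|^{q-4}e^{-y}(q-2+2y)^2\le c(q)|s|^{q-4},
$$
and the right-hand side is locally integrable because $q>3$. So, as $\eta\to0$,
$$
s\,\Xi(s)\to\frac{(q-2)^2}{q-3}(q-1)|s|^{q-2},\qquad v''(s)\to(q-1)|s|^{q-2},
$$
and both functions are bounded by a fixed multiple of $|s|^{q-2}$. As $e^{-V}\le e^{-\eps|x|^2/2}$, dominated convergence gives $M\to\frac{(q-2)^2}{q-3}=q-1+\frac1{q-3}$.
\end{proof}

\section{Subspaces of $L^q$ and sharpness}

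We begin with the examples which show that our constants cannot be improved. The spectral gaps of $l^q_n$-balls are known \cite{CKLR,KLR}; only the easy upper bounds are needed here.

\begin{example}\label{balls}
Let $K$ be the $l^q_n$-ball and $\alpha=q$, so that $\Phi=\frac1q\sum_i|x_i|^q$ and $\mu$ is a product measure.

(a) Let $1<q\le2$ and $y_i=|x_i|^{q-1}\sgn x_i$. Integration by parts gives $\int y_i^2d\mu=(q-1)\int|x_i|^{q-2}d\mu=\int\Gamma_\Phi(y_i)\,d\mu$. Hence $f=y_1y_2$ satisfies $\int\Gamma_\Phi(f)\,d\mu=2\Var_\mu f$. Approximating $y_i$ by the locally Lipschitz functions $(|y_i|-\eps)_+\sgn y_i$, we get $C_q(K)\ge\frac12$. For $q<2$, Theorem \ref{main} with $C\uparrow\frac12$ then shows that $\lambda(K)\le2n+2q-4$. For $q=2$ this bound is given by spherical harmonics of degree two.

(b) Let $q\ge2$ and $f=|x_1|^q-|x_2|^q=t^qg(\varphi)$. Then $\int g\,d\nu=0$, $\Var_\mu f=2q$ and $\int\Gamma_\Phi(f)\,d\mu=\frac{2q^2}{q-1}$. Comparing \eqref{polar} with the equality case of Lemma \ref{hardy} for $C=1-\frac1q$, $k=q$, we find
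$$
\int\Gamma_K(g)\,d\nu=\frac{nq}{q-1}\Var_\nu g .
$$
\end{example}

\begin{proof}[Proof of Corollary \ref{universal}]
The constant in the statement equals
$$
\frac{n-\alpha+\sqrt{(n-\alpha)^2+4n(\alpha-1)}}{2n}.
$$
This is the value $C\in(1-\frac1\alpha,1)$ for which the threshold in Theorem \ref{main}(iii) is $n$. So the inequality is equivalent to $\lambda(K)\ge n$, which is the local form \cite{KM} of Theorem \ref{logBM}.

For sharpness let $q\ge2$, and let $K_\eps$ be the body with Minkowski functional $\|x\|_q+\eps|x|$. It is of class $C^2_+$, and the Hessian of its norm is at least that of $\|x\|_q$. Using $g$ from Example \ref{balls}(b), we get $\limsup_{\eps\to0}\lambda(K_\eps)\le\frac{nq}{q-1}$. Let $q\to\infty$ and apply \eqref{exact}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Lq}]
Let $\Phi=\frac1q\phi^q$, with $\phi$ as in \eqref{Levy}. By Fubini's theorem, the distributional Hessian of $\Phi$ is the locally integrable function
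$$
D^2\Phi(x)=(q-1)\int|\langle x,\theta\rangle|^{q-2}\,\theta\otimes\theta\,d\sigma(\theta).
$$
Fix a basis of $\R^n$ in the support of $\sigma$. This matrix is positive definite whenever it is finite and $x$ is orthogonal to no vector of the basis. Hence $K$ is admissible.

By Theorem \ref{main}, it suffices to prove \eqref{SBL} with $C=1-\frac1m$ for an even compactly supported Lipschitz function $f$. Indeed, $m\ge q$, and (iii) for this $C$ reads $\lambda(K)\ge\frac m{m-1}\bigl(n-\frac{m-q}{m-1}\bigr)$, which is \eqref{pvalue}.

We argue by approximation. Suppose that convex functions $V_j$ converge pointwise to a finite convex function $V$ with $\int e^{-V}dx<\infty$. Then the normalized densities converge locally uniformly. Therefore an inequality of the form \eqref{SBL} for our $f$ passes from $V_j$ to $V$ in each of the following two cases:
\begin{itemize}
\item[(A)] $D^2V_j\ge D^2V$ almost everywhere;
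\item[(B)] $D^2V_j\to D^2V$ almost everywhere, and $D^2V_j\ge cI$ on the support of $f$, with $c>0$ independent of $j$.
\end{itemize}

Let $v_\eta$ be the even function with $v_\eta(0)=0$ and $v_\eta''(s)=(q-1)(\eta+s^2)^{(q-2)/2}$, and put $\Phi_\eta(x)=\int v_\eta(\langle x,\theta\rangle)\,d\sigma(\theta)$. If $q\le2$, then $v_\eta''$ is non-increasing on $[0,\infty)$. If $q>2$, then $v_\eta''(r)\ge(r/s)^{q-2}v_\eta''(s)$ for $0<r<s$, and integration in $r$ gives $sv_\eta''(s)\le(q-1)v_\eta'(s)$. Approximate $\sigma$ weakly by finitely supported measures. The corresponding potentials converge to $\Phi_\eta$ in $C^2$ on compact sets, and $D^2\Phi_\eta$ is continuous and positive definite. By Theorem \ref{ridge} and (B), the inequality holds for $\Phi_\eta$, with constant $\frac12$ if $q\le2$ and $1-\frac1{2q}$ if $q>2$. Now let $\eta\downarrow0$. For $q\le2$ the Hessians $D^2\Phi_\eta$ increase to $D^2\Phi$, so (B) applies. For $q>2$ we use (A).

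It remains to obtain the constant $1-\bigl(q+1+\frac1{q-3}\bigr)^{-1}$ for $q>3$. Letting $\eta\to0$ in Proposition \ref{halfspace} and using (B), we get it for the potentials $\frac\eps2|x|^2+\frac1q\sum_i|\langle x,p_i\rangle|^q$. Approximating $\sigma$ as above and using (B) again, we get it for $\frac\eps2|x|^2+\Phi$. Finally, we let $\eps\to0$ and use (A).

The statement on equality follows from Example \ref{balls}(a).
\end{proof}

\begin{proof}[Proof of Corollary \ref{zonoid}]
Here \eqref{Levy} holds with $q=1$. A lower bound for $\lambda$ is preserved when Minkowski functionals converge in $C^2(\Sp)$ to that of a body of class $C^2_+$, because the Rayleigh quotient of each fixed $g$ converges. Averaging $\phi$ over rotations against a smooth approximate identity on $SO(n)$, we may thus assume that $\sigma$ has a smooth density. In this case
$$
\Bigl(\int|\langle x,\theta\rangle|^q\,d\sigma(\theta)\Bigr)^{1/q}\longrightarrow\phi(x)\qquad\text{in }C^2(\Sp)\text{ as }q\downarrow1,
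$$
since derivatives along rotations can be moved onto the density. Letting $q\downarrow1$ in the bound $2n+2q-4$ of Theorem \ref{Lq} completes the proof.
\end{proof}

\begin{remark}
Every symmetric planar convex body is the polar of a zonoid. So Corollary \ref{zonoid} contains a proof of the local log-Brunn--Minkowski inequality in the plane which rests only on \eqref{BL} and integration by parts.
\end{remark}

\begin{remark}
The main loss for $q>2$ is visible in the proof of Proposition \ref{halfspace}. Its two steps bound the two parts $\cE-\cP$ and $\cP$ of $\cE$, and each of them uses the whole of $\cD$. To reach $C_q(K)=1-\frac1q$ along these lines, one would need a single estimate which treats both parts at once.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AKU} S.~Armeniakos, A.~V.~Kolesnikov, J.~Ulivelli, \emph{A centroaffine perspective on improved Brascamp--Lieb and dimensional Brunn--Minkowski inequalities}, arXiv:2611.08283.

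\bibitem{BLYZ} K.~J.~B\"or\"oczky, E.~Lutwak, D.~Yang, G.~Zhang, \emph{The log-Brunn--Minkowski inequality}, Adv. Math. 231 (2012), 1974--1997.

\bibitem{BL} H.~J.~Brascamp, E.~H.~Lieb, \emph{On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation}, J. Funct. Anal. 22 (1976), 366--389.

\bibitem{CKLR} A.~Colesanti, A.~Kolesnikov, G.~Livshyts, L.~Rotem, \emph{On weighted Blaschke--Santal\'o and strong Brascamp--Lieb inequalities}, arXiv:2409.11503.

\bibitem{CFM} D.~Cordero-Erausquin, M.~Fradelizi, B.~Maurey, \emph{The (B) conjecture for the Gaussian measure of dilates of symmetric convex sets and related problems}, J. Funct. Anal. 214 (2004), 410--427.

\bibitem{CK} D.~Cordero-Erausquin, B.~Klartag, \emph{Moment measures}, J. Funct. Anal. 268 (2015), 3834--3866.

\bibitem{CLR} D.~Cordero-Erausquin, G.~V.~Livshyts, L.~Rotem, \emph{Remarks on the Brascamp--Lieb inequality}, arXiv:2610.34289.

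\bibitem{CR} D.~Cordero-Erausquin, L.~Rotem, \emph{Improved log-concavity for rotationally invariant measures of symmetric convex sets}, Ann. Probab. 51 (2023); arXiv:2111.05110.

\bibitem{Fathi} M.~Fathi, \emph{Stein kernels and moment maps}, Ann. Probab. 47 (2019), 2172--2185.

\bibitem{vH} R.~van Handel, \emph{The local logarithmic Brunn--Minkowski inequality for zonoids}, in: Geometric Aspects of Functional Analysis, Lecture Notes in Math. 2327, Springer, 2023.

\bibitem{HI} Y.~Hu, M.~N.~Ivaki, \emph{Centro-affine Poincar\'e inequality: Unconditional convex bodies}, arXiv:2607.20223.

\bibitem{Iff} L.~Iffland, \emph{The local logarithmic Brunn--Minkowski inequality for bodies of revolution}, arXiv:2602.17912.

\bibitem{IM} M.~N.~Ivaki, E.~Milman, \emph{$L^p$-Minkowski problem under curvature pinching}, Int. Math. Res. Not. (2024).

\bibitem{Kol} A.~V.~Kolesnikov, \emph{A logarithmic Brascamp--Lieb variance inequality}, arXiv:2610.21669.

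\bibitem{KLR} A.~Kolesnikov, G.~Livshyts, L.~Rotem, \emph{On $p$-Brunn--Minkowski and Brascamp--Lieb inequalities}, arXiv:2507.12099.

\bibitem{KM} A.~V.~Kolesnikov, E.~Milman, \emph{Local $L^p$-Brunn--Minkowski inequalities for $p<1$}, Mem. Amer. Math. Soc. 277 (2022), no.~1360.

\bibitem{Mil1} E.~Milman, \emph{A sharp centro-affine isospectral inequality of Szeg\"o--Weinberger type and the $L^p$-Minkowski problem}, arXiv:2103.02994.

\bibitem{Mil2} E.~Milman, \emph{Centro-affine differential geometry and the log-Minkowski problem}, J. Eur. Math. Soc. 27 (2025), 709--772.

\bibitem{OAI} OpenAI, \emph{The logarithmic Brunn--Minkowski conjecture}, preprint, September 23, 2026, \url{https://github.com/openai/math}.

\bibitem{Sar} C.~Saroglou, \emph{More on logarithmic sums of convex bodies}, Mathematika 62 (2016), 818--841.

\end{thebibliography}

\end{document}
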